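\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\QH}{\operatorname{QH}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{F\ell}}
\newcommand{\bull}{{\scriptscriptstyle \bullet}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{The quantum Monk formula by counting inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The product of a Schubert divisor with an arbitrary Schubert class in
the small quantum cohomology of $SL_n/B$ is described by the quantum
Monk formula, due to Fomin, Gelfand, and Postnikov \cite{FGP}.  In
this note we derive its quantum terms from two elementary
inequalities.  The first bounds the difference between the lengths of
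two permutations in terms of their rank functions, and is proved by
counting inversions.  The second bounds how far a subspace can move
along a curve of given degree, and is proved by counting the zeros of
one determinant.  Together they show that a curve which contributes to
the formula joins two coordinate flags that differ by a transposition.
The curve can then be written down.

Several geometric proofs are known.  Ciocan-Fontanine \cite{CF} works
on hyperquot schemes.  Fulton and Woodward \cite{FW} use a torus
action together with a transversality theorem on the space of stable
maps.  Buch and Mihalcea sketch a very short argument with curve
neighborhoods \cite[Remark~8.2]{BM}.  It starts from results of
\cite{BCMP} on evaluation maps, which in turn depend on the
irreducibility of the space of stable maps.  These last two proofs
apply to every $G/P$, whereas ours is specific to $SL_n/B$.  The proof
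closest to ours is that of Buch \cite{B2}, which also avoids moduli
spaces.  He attaches two partial flags to a curve, its kernel and its
span, determines the Schubert varieties in which they lie, counts
dimensions in the resulting partial flag varieties, and reconstructs
the curve from the two flags.

We look only at two points of the curve.  As a result we need no
Schubert calculus on auxiliary varieties, no transversality theorem,
and no classification of torus-stable curves.  Nor do we use that the
number of curves is finite or that the quantum product is associative.
The facts quoted without proof are the Bruhat decomposition, the
duality of opposite Schubert varieties, and, for the terms of degree
zero only, the classical formula of Monk \cite{M}.

Both inequalities have antecedents.  When one of the two permutations
is the identity, Lemma~\ref{lem:length} is a weak form of an
inequality of Diaconis and Graham \cite{DG}.  The general case can
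also be extracted from the formula of Gao, Gao, and Gao for the weight
of a shortest path in the quantum Bruhat graph
\cite[Theorem~3.3]{GGG}.  Lemma~\ref{lem:degree} is the two-point case
of Buch's bound on the kernel of a curve \cite[Lemma~1]{B1}.  Working
with two opposite Schubert varieties and imposing the divisor
condition last is common to \cite{B2, FW, BM}.  What we add is the
direct count that proves Lemma~\ref{lem:length}, and the observation
that the two lemmas determine the curves.

Section~\ref{sec:schubert} recalls Schubert varieties and proves the
inequality for permutations.  Section~\ref{sec:curves} finds the
rational curves that join two opposite Schubert varieties in the
relevant degrees.  In Section~\ref{sec:quantum} we define the quantum
product and deduce the formula.

\section{Schubert varieties and rank functions}
\label{sec:schubert}

Let $\Fl(E)$ be the variety of complete flags
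$V_\bull = (V_1 \subset \dots \subset V_{n-1})$ in $E = \C^n$.  For
$w \in S_n$, write $\ell(w)$ for the number of inversions of $w$,
define $w^\vee \in S_n$ by $w^\vee(k) = n+1-w(k)$, and let
\[ \rho_w(p,h) = \#\{ k \leq p \mid w(k) \leq h \}
   \qquad (1 \leq p \leq n-1,\ 0 \leq h \leq n) \]
be the rank function of $w$.  For $i<j$ the transposition of $i$ and
$j$ is denoted $t_{ij}$.  Its length is $2(j-i)-1$, and we put
$s_r = t_{r,r+1}$.  The Schubert variety of $w$ relative to a flag
$F_\bull$ is
\[ \Omega_w(F_\bull) = \{ V_\bull \in \Fl(E) \mid
   \dim(V_p \cap F_{n-h}) \geq p - \rho_w(p,h)
   \text{ for all } p,h \} \,. \]

A basis $e_1,\dots,e_n$ of $E$ determines a pair of {\em opposite\/}
flags $F_\bull, G_\bull$ and a coordinate flag $E^w_\bull$ for each
$w \in S_n$:
\[ F_p = \langle e_{n+1-p},\dots,e_n \rangle \,, \qquad
   G_p = \langle e_1,\dots,e_p \rangle \,, \qquad
   E^w_p = \langle e_{w(1)},\dots,e_{w(p)} \rangle \,. \]
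A general pair of flags is opposite with respect to some basis.  We
keep this notation from now on, and use the Bruhat decomposition and
duality in the following form (see \cite[Chapter~10]{F}).
\begin{itemize}
\item[(a)] For each flag $U_\bull$ there is an $x \in S_n$ with
  $\dim(U_p \cap F_{n-h}) = p - \rho_x(p,h)$ for all $p,h$.
\item[(b)] We have
  $\Omega_v(F_\bull) \cap \Omega_{v^\vee}(G_\bull) = \{E^v_\bull\}$.
  If $x \neq v$ and $\Omega_x(F_\bull)$ meets
  $\Omega_{v^\vee}(G_\bull)$, then $\ell(x) < \ell(v)$.
\end{itemize}

A {\em multidegree\/} is a sequence $d = (d_1,\dots,d_{n-1})$ of
non-negative integers, and $|d|$ is its sum.

\begin{lemma} \label{lem:length}
  Let $x,y \in S_n$ differ in exactly $m$ positions, and let $d$ be a
  multidegree with $\rho_x(p,h) \leq \rho_y(p,h) + d_p$ for all $p,h$.
  Then
  \[ \ell(y) - \ell(x) \leq 2|d| - m/2 \,. \]
\end{lemma}
\begin{proof}
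  For sequences $a \in \{1,\dots,n+1\}^n$ and $b \in \{0,\dots,n\}^n$,
  let $I(a,b)$ be the number of pairs $k<l$ with $a(k) > b(l)$.
  Sorting the pairs by $l = p+1$ or by $k = p$ gives, for any
  permutation $w$,
  \[ I(w,b) = \sum_{p=1}^{n-1} \bigl( p - \rho_w(p,b(p+1)) \bigr) \,,
     \quad
     I(a,w) = \sum_{p=1}^{n-1} \bigl( a(p)-1 - \rho_w(p,a(p)-1) \bigr)
     \,. \]
  So replacing $x$ by $y$ in either argument of $I$ raises its value
  by at most $|d|$.

  Let $m_1$ be the number of pairs $k<l$ with $y(k) = x(l)$, and $m_2$
  the number with $x(k) = y(l)$, so that $m = m_1+m_2$.  Write
  $x \pm 1$ for the sequence with entries $x(k) \pm 1$.  Then
  $I(x,x-1) = I(x+1,x) = \ell(x)$ and $I(y,y) = \ell(y)$, hence
  \begin{align*}
    \ell(y) - |d| &\leq I(y,x) = I(y,x-1) - m_1
      \leq \ell(x) + |d| - m_1 \,, \\
    \ell(y) - |d| &\leq I(x,y) = I(x+1,y) - m_2
      \leq \ell(x) + |d| - m_2 \,.
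  \end{align*}
  The lemma is the average of these two inequalities.
\end{proof}

\section{Rational curves between opposite Schubert varieties}
\label{sec:curves}

The degree of a morphism $g : \P^1 \to \Gr(p,E)$ is taken in the
Pl\"ucker embedding.  It equals the degree of $(\det S)^{-1}$, where
$S$ is the vector bundle on $\P^1$ with fiber $g(z)$ at $z$.  A
morphism $f : \P^1 \to \Fl(E)$ has multidegree $d$ if each component
$f_p : \P^1 \to \Gr(p,E)$ has degree $d_p$.

\begin{lemma} \label{lem:degree}
  If $g : \P^1 \to \Gr(p,E)$ has degree $\delta$ and $z,z' \in \P^1$,
  then $g(z) \cap g(z')$ has codimension at most $\delta$ in $g(z')$.
\end{lemma}
\begin{proof}
  Write $g(z') = (g(z) \cap g(z')) \oplus A$ and extend $A$ to a
  complement $B$ of $g(z)$ in $E$.  The determinant of the bundle map
  $S \to E/B$ is a section of a line bundle of degree $\delta$.  It is
  non-zero at $z$.  It vanishes to order at least $\dim A$ at $z'$,
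  since the map kills $A$ there.  Thus $\dim A \leq \delta$.
\end{proof}

The curves that will appear are the following familiar ones.  Given
$w \in S_n$ and $i<j$, put $P = \langle e_{w(i)}, e_{w(j)} \rangle$,
and for $i \leq p < j$ put
$K_p = \langle e_{w(k)} \mid k \leq p,\ k \neq i \rangle$.  Each
one-dimensional subspace $L \subset P$ gives a flag $W_\bull$ with
\[ W_p = K_p \oplus L \quad \text{for } i \leq p < j \,, \qquad
   W_p = E^w_p \quad \text{for all other } p \,. \]
These flags form a curve $C_{ij}(w) \cong \P^1$ which contains
$E^w_\bull$ and $E^{w t_{ij}}_\bull$.  Its projection to $\Gr(p,E)$
is an isomorphism onto a line of the Pl\"ucker space if
$i \leq p < j$, and is constant otherwise.  Its multidegree, denoted
$d_{ij}$, therefore has entry $1$ in the positions $i \leq p < j$ and
$0$ elsewhere.

\begin{prop} \label{prop:curves}
  Let $f : \P^1 \to \Fl(E)$ have multidegree $d \neq 0$, and let
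  $v,w \in S_n$ satisfy $\ell(w) - \ell(v) = 2|d|-1$.  Suppose that
  the image of $f$ contains flags
  $U_\bull \in \Omega_{v^\vee}(G_\bull)$ and
  $V_\bull \in \Omega_w(F_\bull)$.  Then $U_\bull = E^v_\bull$ and
  $V_\bull = E^w_\bull$.  Moreover, there are $i<j$ such that
  $v = w t_{ij}$, $d = d_{ij}$, and $f$ is an isomorphism onto
  $C_{ij}(w)$.
\end{prop}
\begin{proof}
  Choose $x$ for $U_\bull$ as in (a).  By Lemma~\ref{lem:degree},
  \[ p - \rho_x(p,h) = \dim(U_p \cap F_{n-h})
     \geq \dim(V_p \cap F_{n-h}) - d_p
     \geq p - \rho_w(p,h) - d_p \,, \]
  so Lemma~\ref{lem:length} applies to $x$ and $y = w$.  Since
  $U_\bull \in \Omega_x(F_\bull) \cap \Omega_{v^\vee}(G_\bull)$, we
  also have $\ell(x) \leq \ell(v)$ by (b).  Therefore
  \[ 0 < 2|d| - 1 = \ell(w) - \ell(v) \leq \ell(w) - \ell(x)
     \leq 2|d| - m/2 \,, \]
  where $m$ is the number of positions in which $x$ and $w$ differ.
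  This shows that $x \neq w$ and $m \leq 2$.  Hence $m = 2$, which
  means that $x = w t_{ij}$ for some $i<j$, and forces
  $\ell(x) = \ell(v)$.  Now (b) gives $x = v$ and
  $U_\bull = E^v_\bull$.  Reversing the basis exchanges $F_\bull$ with
  $G_\bull$, and the same argument with $(w^\vee,v^\vee)$ in place of
  $(v,w)$ gives $V_\bull = E^w_\bull$.

  For $i \leq p < j$ we have $E^v_p \neq E^w_p$, so $d_p \geq 1$.  As
  $2|d|-1 = \ell(w) - \ell(w t_{ij}) \leq \ell(t_{ij}) = 2(j-i)-1$, it
  follows that $d = d_{ij}$.  Thus for $i \leq p < j$ the map $f_p$ is
  an isomorphism onto the line through $E^v_p$ and $E^w_p$, and every
  other $f_p$ is constant with value $E^w_p$.  A flag $W_\bull$ in the
  image of $f$ consequently has $W_p = K_p \oplus L_p$ for
  $i \leq p < j$, where $L_p = W_p \cap P$ is one-dimensional.  The
  spaces $L_p$ are nested, hence equal.  So $f$ maps to $C_{ij}(w)$,
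  and it is an isomorphism onto this curve because $d_i = 1$.
\end{proof}

\section{Quantum cohomology of flag varieties}
\label{sec:quantum}

As a module over $\Z[q_1,\dots,q_{n-1}]$, the small quantum ring
$\QH^*\Fl(E)$ is free on the Schubert classes $\sigma_w$, $w \in S_n$.
Its product is
\[ \sigma_u \cdot \sigma_w = \sum_{v,d}
   \langle \Omega_u, \Omega_w, \Omega_{v^\vee} \rangle_d \,
   q^d \, \sigma_v \,, \]
where $q^d = q_1^{d_1} \cdots q_{n-1}^{d_{n-1}}$ and the sum runs over
all $v$ and $d$ with $\ell(u) + \ell(w) = \ell(v) + 2|d|$.  The
Gromov-Witten invariant
$\langle \Omega_u, \Omega_w, \Omega_{v^\vee} \rangle_d$ counts the
morphisms $f : \P^1 \to \Fl(E)$ of multidegree $d$ with
\[ f(0) \in \Omega_{v^\vee}(G_\bull) \,, \qquad
   f(1) \in \Omega_u(H_\bull) \,, \qquad
   f(\infty) \in \Omega_w(F_\bull) \,, \]
for general flags $F_\bull, G_\bull, H_\bull$ \cite[\S 7]{FP}.  The
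terms with $d=0$ make up the cup product.

In \cite{B2} one counts instead the rational curves that meet the
three varieties, with $d_p$ read as the degree of the image of the
curve in $\Gr(p,E)$.  Our argument covers this convention as well.  If
Lemma~\ref{lem:degree} is applied to the normalizations of those
images that are not points, the proof of
Proposition~\ref{prop:curves} again gives $v = w t_{ij}$ and
$d = d_{ij}$, and shows that the curve is $C_{ij}(w)$.

\begin{thm}[Fomin, Gelfand, Postnikov]
  Let $w \in S_n$ and $1 \leq r < n$.  Then
  \[ \sigma_{s_r} \cdot \sigma_w =
     \sum_{\substack{k \leq r < l \\ \ell(w t_{kl}) = \ell(w)+1}}
       \sigma_{w t_{kl}} \ +
     \sum_{\substack{i \leq r < j \\
       \ell(w t_{ij}) = \ell(w) - 2(j-i) + 1}}
       q_i q_{i+1} \cdots q_{j-1} \, \sigma_{w t_{ij}} \,. \]
\end{thm}
\begin{proof}
  Monk's formula \cite{M} says that the cup product equals the first
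  sum.  It remains to find the coefficient of $q^d \sigma_v$ when
  $d \neq 0$ and $\ell(w) - \ell(v) = 2|d|-1$.  Since the three flags
  are general, we may assume that $F_\bull$ and $G_\bull$ are opposite
  and that $H_{n-r} \cap E^v_r = H_{n-r} \cap E^w_r = 0$.

  By Proposition~\ref{prop:curves} the coefficient is zero unless
  $v = w t_{ij}$ and $d = d_{ij}$ for some $i<j$.  In that case
  $q^d = q_i \cdots q_{j-1}$, and the condition on $\ell(v)$ is the
  one in the second sum.  By the proposition and (b), the maps of
  multidegree $d$ that satisfy the conditions at $0$ and $\infty$ are
  exactly the isomorphisms $f : \P^1 \to C_{ij}(w)$ with
  $f(0) = E^v_\bull$ and $f(\infty) = E^w_\bull$.

  The divisor
  $\Omega_{s_r}(H_\bull) = \{ W_\bull \mid W_r \cap H_{n-r} \neq 0 \}$
  is the preimage of a hyperplane section of $\Gr(r,E)$ that contains
  neither $E^v_r$ nor $E^w_r$.  An isomorphism from $\P^1$ is specified
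  by any three distinct values at $0,1,\infty$, so the coefficient is
  the number of points of $C_{ij}(w)$ on this divisor.  If
  $i \leq r < j$, the curve projects isomorphically onto the line
  through $E^v_r$ and $E^w_r$, and there is exactly one such point.
  Otherwise it projects to the point $E^w_r$, and there is none.  This
  gives the second sum.
\end{proof}

\end{document}
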